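\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}

\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zl}{\Z_{(\ell)}}
\newcommand{\QZ}{\Q_\ell/\Z_\ell}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\La}{\Lambda}
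\newcommand{\ep}{\varepsilon}
\newcommand{\et}{\text{\rm\'et}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Divided powers and cohomological dimension]{Divided powers on abelian varieties and the cohomological dimension of the base field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric cohomology of an abelian variety is an exterior algebra, so its even part has divided powers. A question going back to Kahn asks whether the same is true of \'etale motivic cohomology. Over a separably closed field, Kahn recently showed that it is, away from the characteristic and up to $2$-torsion. In this paper, we consider an arbitrary field $k$ and a prime $\ell$ invertible in $k$. We prove that $x^n$ is $\ell$-locally divisible by $n!$, for all \'etale Chow classes $x$ of positive codimension on all abelian varieties over $k$, if and only if $\cd_\ell(k)\le \ell-2$. The same condition characterises the existence of divided powers in continuous $\ell$-adic cohomology. We also determine the primes $\ell$ at which the \'etale Chow ring itself can fail to have divided powers over arithmetic fields: these are $2$ for finite fields, and $2$ and $3$ for non-archimedean local fields and global fields.
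\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:Intro}

If $L$ is a line bundle on an abelian variety of dimension $g$, the degree of $L^g$ is divisible by $g!$. This is the top-degree case of a general phenomenon. Over a separably closed field, the $\ell$-adic cohomology of an abelian variety is an exterior algebra, and the $n$-th power of any class of positive even degree is divisible by $n!$. It is natural to ask how much of this survives in finer invariants, such as Chow groups, \'etale motivic cohomology, or cohomology over the field of definition.

\subsubsection*{Divided powers of cycles}

Divided power structures, introduced by H.~Cartan \cite{Cartan}, axiomatise the operations $x\mapsto x^n/n!$ in rings which may have torsion. The question of their existence for cycles on abelian varieties goes back to B.~Kahn, and was taken up by H.~Esnault in \cite{Esnault}. She found a line bundle, over a field of cohomological dimension $1$, for which the zero-cycle $L^g$ is not divisible by $g!$. She also obtained positive results for Jacobians over finite fields, which suggested that these fields might behave better.

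B.~Moonen and A.~Polishchuk constructed divided powers for the Pontryagin product \cite{MP}. For the intersection product, T.~Beckmann and O.~de Gaay Fortman related the question to the integral Hodge conjecture \cite{BGF}, and the work of P.~Engel, O.~de Gaay Fortman and S.~Schreieder \cite{EGFS} shows that ordinary Chow rings need not have divided powers even over $\mathbb{C}$.

The \'etale Chow groups $\CH^i_{\et}(A)=H^{2i}_{\et}(A,\Z(i))$ agree rationally with Chow groups and have better integral properties \cite{RS}. Kahn proved in \cite{Kahn} that over a separably closed field they have divided powers, away from the characteristic and up to $2$-torsion. His method is to lift to integral coefficients the projectors of C.~Deninger and J.~Murre \cite{DM}, which underlie the decomposition of A.~Beauville \cite{Beauville}. To our knowledge, the question has remained open over other fields, including finite fields and number fields.

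\subsubsection*{Spectral sequences}

The cohomology of an abelian variety over its field of definition is computed by the Hochschild--Serre spectral sequence. An idea of D.~Lieberman \cite{Kleiman} is to separate cohomological degrees by means of multiplication by an integer. This bounds the torsion of the differentials, but does not make them vanish. For semidirect products of groups, the differentials were studied by L.~Charlap and A.~Vasquez \cite{CV} and by B.~Totaro \cite{Totaro}; for abelian varieties, see the work of A.~Petrov and A.~Skorobogatov \cite{PS}.

In characteristic $\ell$, the Koszul complex of degree $\ell$ and the Frobenius map combine into an extension of length $\ell-1$. This extension is a basic tool in functor cohomology \cite{FLS,FS}. Petrov showed that its dual governs the decomposability of certain cosimplicial commutative algebras with exterior cohomology \cite{Petrov}. We will see that it also obstructs divided powers, and that it can be detected in the smallest cohomological dimension that its length allows.

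The goal of this article is to show that the answer to Kahn's question over a field $k$ is governed by the cohomological dimension of $k$, and to find the exact threshold.

\subsection*{Outline and main results}

Fix a prime $\ell$ invertible in $k$, and write
\[
\RR^i(A)=\CH^i_{\et}(A)\ot\Zl,\qquad \HH^i(A)=H^{2i}_{\mathrm{cont}}(A,\Z_\ell(i)).
\]
Sections~\ref{sec:Prelim} and~\ref{sec:PD} contain background on these rings and on divided powers, including a criterion adapted to bigraded rings. The remaining sections fall into three parts.

\textbf{Part~I. Existence.} In Section~\ref{sec:ladic}, we show that $\HH^*(A)$ has divided powers when $\cd_\ell(k)\le\ell-2$. In Section~\ref{sec:Chow}, we extend Kahn's lifting of projectors to non-closed fields, which gives:

\begin{theo*}[See Theorem~\ref{thm:Chow}]
Suppose that $\cd_\ell(k)\le\ell-3$, or that $k$ is finite and $\ell$ is odd. Then $\RR^*(A)$ has divided powers, functorially in the abelian variety $A$.
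\end{theo*}

\textbf{Part~II. Obstructions.} This is the heart of the article. In Section~\ref{sec:alpha}, we attach to a Galois module $W$ over $\F_\ell$ a class $\alpha(W)$ of degree $\ell-1$. For $\ell$ odd, we show that every non-zero cup product of $\ell-1$ characters yields a module with $\alpha(W)\ne0$. In Section~\ref{sec:Poincare}, we prove that $\alpha(A[\ell])$ obstructs the divisibility of the $\ell$-th power of the Poincar\'e class. Section~\ref{sec:cd} combines these results with the norm residue theorem:

\begin{theo*}[See Theorem~\ref{thm:main}]
The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cd_\ell(k)\le \ell-2$.
\item For every abelian variety $A$ over $k$, the ring $\HH^*(A)$ has divided powers.
\item For every abelian variety $A$ over $k$, all $i,n\ge1$ and all $x\in\RR^i(A)$, the class $x^n$ is divisible by $n!$.
\end{enumerate}
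\end{theo*}

When these conditions fail, they already fail for the class of a line bundle, except possibly when $\ell=2$ and the Sylow $2$-subgroups of the absolute Galois group have order $2$.

\textbf{Part~III. Examples.} Sections~\ref{sec:finite} and~\ref{sec:global} settle the question, away from the characteristic, for the fields of arithmetic.

\begin{theo*}[See Theorems~\ref{thm:finite} and~\ref{thm:global}]
If $k$ is finite, then $\RR^*(A)$ has divided powers for all $A$ if and only if $\ell\ge3$. If $k$ is a global field or a non-archimedean local field, this happens if and only if $\ell\ge5$.
\end{theo*}

For instance, over every finite field of odd characteristic, there is a Jacobian threefold whose theta divisor has a square which is not divisible by $2$. Over $\Q$, there is a line bundle on an abelian variety of dimension $8$ whose cube is not divisible by $3$. Since these failures are visible in \'etale cohomology, they also occur in ordinary Chow rings.

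Two points are not addressed here. We say nothing about the prime equal to the characteristic of $k$. Also, when $\cd_\ell(k)=\ell-2$ and $k$ is infinite, we prove that the elements $x^n/n!$ exist in $\RR^*(A)$, but not that they can be chosen so as to satisfy the divided power identities in that ring.

\subsection*{Conventions and notations}

Throughout, $k$ is a field with separable closure $k_s$ and absolute Galois group $G_k$, and $\ell$ is a prime invertible in $k$. We write $\cd_\ell(k)$ for the $\ell$-cohomological dimension of $G_k$, for which we refer to \cite{Serre}. Cohomology of schemes is \'etale cohomology. We say that a commutative graded ring \emph{has divided powers} if its ideal of elements of positive degree admits a divided power structure.

\begin{nota}
We use the following symbols.
\begin{itemize}
\item $\F$ is the field $\F_\ell$.
\item $m>1$ is a fixed integer, prime to $\ell$, whose class generates $\F^\times$.
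\item For an abelian variety $A$ over $k$, $\hat A$ is its dual, $A_s$ is its base change to $k_s$, $[m]$ is multiplication by $m$, and $M^j_A=H^j(A_s,\Z_\ell)$.
\end{itemize}
\end{nota}

\section{Preliminaries on \'etale motivic cohomology}\label{sec:Prelim}

This section collects the standard facts that we will use. For a smooth projective variety $X$ over $k$, we define $\RR^i(X)$ and $\HH^i(X)$ as in the introduction, using the motivic complexes $\Z(i)$ of \cite{MVW} and the continuous cohomology of \cite{Jannsen}. Both $\RR^*(X)$ and $\HH^*(X)$ are commutative graded rings. The following properties can be found in \cite{MVW,RS} and \cite{CD}.

\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} There is a natural ring homomorphism $\CH^*(X)\to\RR^*(X)$, which becomes an isomorphism after tensoring with $\Q$.
\item\label{E2} The isomorphisms $\Z(i)/\ell^r\simeq\mu_{\ell^r}^{\ot i}$ induce ring homomorphisms
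\[
\RR^*(X)\to\HH^*(X)\to\bigoplus_i H^{2i}(X,\mu_{\ell^r}^{\ot i}).
\]
By the long exact sequence, the kernel of the composite is $\ell^r\RR^*(X)$.
\item\label{E3} In the tensor triangulated category of \'etale motives over $k$ with coefficients in $\Zl$, the variety $X$ has a dualisable cohomological motive $h(X)$. One has $h(X\times Y)=h(X)\ot h(Y)$ and
\[
\Hom(\one,h(X)(i)[2i])=\RR^i(X),
\]
with product induced by the diagonal. The groups $\Hom(h(X),h(Y))\ot\Q$ are the usual groups of rational Chow correspondences.
\item\label{E4} There are tensor functors $N\mapsto N/\ell^r$ from \'etale motives to the derived category of Galois modules over $\Z/\ell^r$, sending $h(X)$ to $R\Gamma(X_s,\Z/\ell^r)$, and long exact sequences
\[
\cdots\to\Hom(\one,N[n])\xrightarrow{\ell^r}\Hom(\one,N[n])\to H^n(k,N/\ell^r)\to\cdots.
\]
\end{enumerate}
Properties \ref{E3} and \ref{E4} are needed only in Section~\ref{sec:Chow}, where $\cd_\ell(k)$ is finite.

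For an abelian variety $A$, the module $M^1_A$ is free over $\Z_\ell$, the cup product identifies $M^j_A$ with $\La^jM^1_A$, and $[m]^*$ acts on $M^j_A$ by $m^j$ \cite[\S 15]{Milne}. Our choice of $m$ ensures that
\begin{equation}\label{eq:unit}
m^a-m^b\in\Zl^\times\qquad\text{whenever }0<|a-b|<\ell-1 .
\end{equation}

\begin{lemm}\label{lem:Lieberman}
Let $Y$ be a variety over $k$ and $N$ a finite $G_k$-module over $\F$. In the Leray spectral sequence
\[
E_2^{a,j}=H^a(Y,M^j_A\ot N)\Longrightarrow H^{a+j}(A\times Y,N),
\]
the differentials $d_r$ vanish for $2\le r\le\ell-1$. The same holds in the Hochschild--Serre spectral sequence
\begin{equation}\label{eq:HS}
E_2^{a,j}=H^a_{\mathrm{cont}}(k,M^j_A(i))\Longrightarrow H^{a+j}_{\mathrm{cont}}(A,\Z_\ell(i)).
\end{equation}
\end{lemm}

\begin{proof}
The endomorphism $[m]$ of $A$ acts on row $j$ by $m^j$ and commutes with $d_r$, which lowers $j$ by $r-1$. We conclude by \eqref{eq:unit}.
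\end{proof}

\section{Recollections on divided power structures}\label{sec:PD}

Over $\Zl$, a divided power structure $(\gamma_n)_{n\ge 1}$ is determined by the single operation $\gamma_\ell$. We recall this fact and deduce the criterion used in Part~I. Consider the polynomials
\[
C(t_1,\dots,t_r)=\frac{(t_1+\dots+t_r)^\ell-t_1^\ell-\dots-t_r^\ell}{\ell!}\in\Zl[t_1,\dots,t_r].
\]

\begin{prop}[{\cite[Tag 07GS]{Stacks}}]\label{prop:delta}
Let $I$ be an ideal in a commutative $\Zl$-algebra $R$. Then $\gamma\mapsto\gamma_\ell$ is a bijection from the divided power structures on $I$ to the maps $\delta\colon I\to I$ such that, for all $x,y\in I$ and $a\in R$,
\[
\ell!\,\delta(x)=x^\ell,\qquad\delta(ax)=a^\ell\delta(x),\qquad\delta(x+y)=\delta(x)+\delta(y)+C(x,y).
\]
\end{prop}

\begin{lemm}\label{lem:graded}
Let $R=\bigoplus_{i\ge0,\,s\in\Z}R^i_{(s)}$ be a commutative bigraded $\Zl$-algebra. Suppose that for all $i>0$ and $s\in\Z$:
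\begin{enumerate}
\item the group $R^{\ell i}_{(\ell s)}$ is torsion-free;
\item $x^\ell\in\ell R$ for all $x\in R^i_{(s)}$.
\end{enumerate}
Then $I=\bigoplus_{i>0}R^i$ has a unique divided power structure with $\gamma_\ell(R^i_{(s)})\subset R^{\ell i}_{(\ell s)}$. Bigraded homomorphisms between such algebras preserve these structures.
\end{lemm}

\begin{proof}
For $x\in R^i_{(s)}$ with $i>0$, let $\delta(x)$ be the unique element of $R^{\ell i}_{(\ell s)}$ with $\ell!\,\delta(x)=x^\ell$. The identity
\begin{equation}\label{eq:sum}
\delta(x_1+\dots+x_r)=\delta(x_1)+\dots+\delta(x_r)+C(x_1,\dots,x_r)
\end{equation}
holds when the $x_j$ all have the same bidegree, because it holds after multiplication by $\ell!$ in a torsion-free group. For the same reason, $\delta(ax)=a^\ell\delta(x)$ when $a$ and $x$ are homogeneous.

For arbitrary $x\in I$, define $\delta(x)$ by applying \eqref{eq:sum} to the homogeneous components of $x$. Then $\ell!\,\delta(x)=x^\ell$. If the variables $t_j$ are grouped into blocks, then $C(t_1,\dots,t_r)$ is the sum of the values of $C$ on the blocks, plus the value of $C$ on the sums of the blocks. Grouping by bidegree, we obtain \eqref{eq:sum} for any family of homogeneous elements. Grouping the components of each $x_j$, we then obtain it for any family in $I$.

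Now let $a=\sum_j a_j$, with $x$ and the $a_j$ homogeneous. By \eqref{eq:sum},
\[
\delta(ax)=\sum_ja_j^\ell\,\delta(x)+C(a_1,\dots,a_r)\,x^\ell=a^\ell\delta(x).
\]
Since $C$ is homogeneous of degree $\ell$, another application of \eqref{eq:sum} extends this to all $x\in I$. Proposition~\ref{prop:delta} therefore applies. Uniqueness and functoriality are clear from the construction.
\end{proof}

\section{Divided powers in \texorpdfstring{$\ell$}{l}-adic cohomology}\label{sec:ladic}

In this section, we assume that $d=\cd_\ell(k)$ is at most $\ell-2$. We show that $\HH^*(A)$ is then a split extension of its geometric part by an ideal whose $\ell$-th power is zero.

\begin{theo}\label{thm:ladic}
If $\cd_\ell(k)\le\ell-2$, then $\HH^*(A)$ has divided powers for every abelian variety $A$ over $k$.
\end{theo}

\begin{proof}
The groups $H^a_{\mathrm{cont}}(k,M^j_A(i))$ vanish for $a>d$. For $a=d+1$, this uses the surjectivity of the transition maps between the groups $H^d(k,M^j_A(i)/\ell^r)$. Hence \eqref{eq:HS} gives a decreasing filtration $F^a$ on $\HH^i(A)$ with $F^{d+1}=0$. This filtration is compatible with cup products.

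Let $\varphi$ be the ring endomorphism of $\HH^*(A)$ given by $m^{-2i}[m]^*$ in degree $i$. It acts on $\gr^a_F$ by $m^{-a}$. Put
\[
\HH^i_{(a)}=\ker\bigl(\varphi-m^{-a}\colon\HH^i(A)\to\HH^i(A)\bigr)\qquad\text{for }0\le a\le d,
\]
and $\HH^i_{(a)}=0$ for all other $a$. By \eqref{eq:unit}, the group $\HH^i(A)$ is the direct sum of the $\HH^i_{(a)}$, and $\HH^i_{(a)}$ lies in $F^a$ and maps isomorphically onto $\gr^a_F$. A product of elements of $\HH^*_{(a)}$ and $\HH^*_{(b)}$ is killed by $\varphi-m^{-a-b}$ and lies in $F^{a+b}$, which is zero if $a+b>d$. Thus $\HH^*(A)$ is a bigraded ring.

We check the hypotheses of Lemma~\ref{lem:graded}. For $s\ne0$ they hold because $\HH^*_{(\ell s)}=0$. For $s=0$, note that \eqref{eq:HS} degenerates by Lemma~\ref{lem:Lieberman}. Restriction to $A_s$ therefore identifies the ring $\HH^*_{(0)}$ with
\[
\bigoplus_i\bigl((\La^{2i}M^1_A)(i)\bigr)^{G_k},
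\]
which is torsion-free. An element $x$ of positive degree in this ring is a sum of commuting exterior monomials of square zero. Hence $x^\ell=\ell!\,y$ for some $y$ in the exterior algebra, and $y$ is Galois invariant because that algebra is torsion-free.
\end{proof}

\begin{prop}\label{prop:divisible}
Let $k$ be any field, and suppose that $\HH^*(A)$ has divided powers. Then $x^n\in n!\,\RR^{ni}(A)$ for all $i,n\ge1$ and all $x\in\RR^i(A)$.
\end{prop}

\begin{proof}
Let $\ell^r$ be the largest power of $\ell$ dividing $n!$. The image of $x^n$ in $\HH^*(A)$ is divisible by $n!$, so its image in cohomology modulo $\ell^r$ is zero. By \ref{E2}, $x^n$ is divisible by $\ell^r$, hence by $n!$.
\end{proof}

\section{Divided powers in the \'etale Chow ring}\label{sec:Chow}

To choose the elements $x^n/n!$ coherently in $\RR^*(A)$, we need a second grading on this ring. As in \cite{Kahn}, it will come from integral lifts of the Deninger--Murre projectors. In this section, we assume:
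\begin{equation}\label{eq:hyp}
\cd_\ell(k)\le\ell-3,\quad\text{or $k$ is finite and $\ell$ is odd.}
\end{equation}
In both cases $\cd_\ell(k)\le\ell-2$. For abelian varieties $A$ and $B$, let us call an integral or rational morphism $f\colon h(A)\to h(B)$ \emph{equivariant} if $[m]^*f=f[m]^*$.

\begin{lemm}\label{lem:lift}
Assume \eqref{eq:hyp}.
\begin{enumerate}
\item An equivariant torsion element of $\Hom(h(A),h(B))$ is zero.
\item Let $f\in\Hom(h(A),h(B))\ot\Q$ be equivariant, and suppose that its $\ell$-adic realisation sends $M^j_A$ into $M^j_B$ for all $j$. Then $f$ has an equivariant lift to $\Hom(h(A),h(B))$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $N=h(A)^\vee\ot h(B)$, and let $\Theta$ be the endomorphism of $N$ corresponding to $f\mapsto[m]^*f-f[m]^*$. Write $H^n(k,N/\ell^\infty)$ for the colimit of the groups $H^n(k,N/\ell^r)$. By \ref{E4}, there is an exact sequence compatible with $\Theta$:
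\[
H^{-1}(k,N/\ell^\infty)\to\Hom(\one,N)\to\Hom(\one,N)\ot\Q\to H^0(k,N/\ell^\infty).
\]
The group $H^n(k,N/\ell^\infty)$ has a finite filtration whose $a$-th graded piece is a subquotient of $H^a(k,N^{n-a})$, where
\[
N^{q}=\bigoplus_j\Hom(M^j_A,M^{j+q}_B)\ot\QZ .
\]
On the $j$-th summand of $N^q$, the operator $\Theta$ acts by $m^{j+q}-m^j$, which is a unit for $-(\ell-2)\le q\le-1$.

Consider first $n=-1$. The pieces with $a\ge\ell-2$ vanish. This is clear if $\cd_\ell(k)\le\ell-3$. The remaining case is that of a finite field with $\ell=3$ and $a=1$. There, Weil's theorem shows that $1$ is not an eigenvalue of Frobenius on $\Hom(M^j_A,M^{j-2}_B)\ot\Q_\ell$, so that $H^1(k,N^{-2})=0$. It follows that on $H^{-1}(k,N/\ell^\infty)$ the operator $\Theta$ is annihilated by a polynomial whose constant term is a unit. Hence $\Theta$ is bijective on the torsion subgroup of $\Hom(\one,N)$, which proves (1).

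In the same way, $\Theta$ is bijective on the kernel of $H^0(k,N/\ell^\infty)\to N^0$, whose pieces have $1\le a\le\ell-2$. For $f$ as in (2), the image of $f$ in $H^0(k,N/\ell^\infty)$ lies in this kernel and is killed by $\Theta$, so it is zero. Thus $f$ has a lift $\tilde f$. Since $\Theta\tilde f$ is torsion, we can make it zero by adding a torsion element to $\tilde f$.
\end{proof}

\begin{theo}\label{thm:Chow}
Assume \eqref{eq:hyp}. For every abelian variety $A$ over $k$, the ring $\RR^*(A)$ has divided powers. They commute with pullback along homomorphisms of abelian varieties.
\end{theo}

\begin{proof}
By \cite[Theorem~3.1]{DM}, there are orthogonal rational projectors $\pi_0,\dots,\pi_{2\dim A}$ of $h(A)$, with sum $1$, such that $[m]^*\pi_j=\pi_j[m]^*=m^j\pi_j$. The realisation of $\pi_j$ is the projection onto cohomology of degree $j$. By Lemma~\ref{lem:lift}, the $\pi_j$ have unique equivariant lifts, and these satisfy the same relations. We denote the lifts by $\pi_j$ again, and put $\pi_j=0$ for other values of $j$.

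Let $\Delta^*\colon h(A\times A)\to h(A)$ be induced by the diagonal. For $c\ne a+b$, the morphism $\pi_c\,\Delta^*(\pi_a\ot\pi_b)$ is equivariant and is killed by $m^c-m^{a+b}$, so it is zero. Hence the groups
\[
\RR^i_{(s)}=\pi_{2i-s}\RR^i(A)
\]
make $\RR^*(A)$ into a bigraded ring. The same argument shows that pullback along a homomorphism preserves the bigrading.

The torsion subgroup of $\RR^i_{(s)}$ is a quotient of
\[
\pi_{2i-s}H^{2i-1}(A,\QZ(i))\cong H^{s-1}\bigl(k,M^{2i-s}_A(i)\ot\QZ\bigr).
\]
This group vanishes unless $1\le s\le\ell-1$. In particular, $\RR^i_{(s)}$ is torsion-free when $\ell$ divides $s$. This is the first hypothesis of Lemma~\ref{lem:graded}. The second follows from Theorem~\ref{thm:ladic} and Proposition~\ref{prop:divisible}.
\end{proof}

\section{The Frobenius class of a Galois module}\label{sec:alpha}

We now turn to obstructions, and drop all assumptions on $k$. In this section, we define the class $\alpha(W)$, relate it to cup powers, and give criteria for it to be non-zero. The class is dual to the one used in \cite{Petrov}.

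Let $G$ be a profinite group. By a \emph{module} we mean a finite-dimensional continuous representation of $G$ over $\F$. For a module $W$, the Koszul complex
\begin{equation}\label{eq:Koszul}
0\to\La^\ell W\to\La^{\ell-1}W\ot W\to\dots\to W\ot S^{\ell-1}W\to S^\ell W\to0
\end{equation}
is exact. The map $\Fr\colon W\to S^\ell W$, $w\mapsto w^\ell$, is $\F$-linear and equivariant. We denote by $Z(W)$ the kernel of the multiplication $W\ot S^{\ell-1}W\to S^\ell W$.

\begin{defi}
The \emph{Frobenius class} of $W$ is the pullback of \eqref{eq:Koszul} along $\Fr$:
\[
\alpha(W)\in\Ext^{\ell-1}_G(W,\La^\ell W)=H^{\ell-1}\bigl(G,\Hom(W,\La^\ell W)\bigr).
\]
Similarly, $\beta(W)\in H^1\bigl(G,\Hom(W,Z(W))\bigr)$ is the pullback along $\Fr$ of
\[
0\to Z(W)\to W\ot S^{\ell-1}W\to S^\ell W\to0 .
\]
\end{defi}

For $\ell=2$, the two classes coincide.

\begin{rema}\label{rem:summand}
Both classes commute with pullback along homomorphisms of profinite groups. Moreover, $\La^\ell f\circ\alpha(W)=\alpha(W')\circ f$ for every map of modules $f\colon W\to W'$. In particular, if $\alpha(W)\ne0$ and $W$ is a direct summand of $W'$, then $\alpha(W')\ne0$.
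\end{rema}

\begin{prop}\label{prop:cup}
Let $W$ be a module for $G_k$, let $Y$ be a variety over $k$, and let $b\in H^1(Y,W)$. Denote by $b^{\wedge\ell}\in H^\ell(Y,\La^\ell W)$ the image of $b\cup\dots\cup b\in H^\ell(Y,W^{\ot\ell})$. Then
\[
b^{\wedge\ell}=\pm\,\alpha(W)\cup b .
\]
\end{prop}

\begin{proof}
Represent $b$ by an extension $0\to W\to\tilde W\to\F\to0$ of local systems on $Y$. The Koszul algebra $\La W\ot S\tilde W$ of the inclusion $W\subset\tilde W$ is a differential graded algebra which resolves the symmetric algebra of $\F$. Its part of weight $1$ is the resolution $K_1=[W\to\tilde W]$ of $\F$. Its part of weight $\ell$ is the resolution
\[
K_\ell=\bigl[\La^\ell W\to\dots\to W\ot S^{\ell-1}\tilde W\to S^\ell\tilde W\bigr]
\]
of $\F$. Multiplication gives a map of resolutions $K_1^{\ot\ell}\to K_\ell$, which on the leftmost terms is the projection $W^{\ot\ell}\to\La^\ell W$. Since $K_1^{\ot\ell}$ represents $\pm\,b\cup\dots\cup b$, the extension $K_\ell$ represents $\pm\,b^{\wedge\ell}$.

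Let $E$ be the fibre product of $W\ot S^{\ell-1}W$ and $W$ over $S^\ell W$. The class $\alpha(W)\cup b$ is represented, up to sign, by the spliced extension
\[
0\to\La^\ell W\to\dots\to\La^2W\ot S^{\ell-2}W\to E\to\tilde W\to\F\to0 .
\]
We map it to $K_\ell\to\F$ by using $\Fr\colon\tilde W\to S^\ell\tilde W$, the composite $E\to W\ot S^{\ell-1}W\subset W\ot S^{\ell-1}\tilde W$, and the inclusions on the other terms. This is a map of extensions which is the identity at both ends.
\end{proof}

We first detect $\beta$ on cyclic groups.

\begin{lemm}\label{lem:cyclic}
Let $h\ge1$ be a power of $\ell$, and let $\Gamma$ be a cyclic group of order $\ell h$ with generator $g$. Let $W=\F[\Gamma]/(g-1)^\nu$, where $h<\nu<\ell h$. Then there is a $\Gamma$-invariant linear form $\tau$ on $\Hom(W,Z(W))$ such that $\tau_*\beta(W)\ne0$ in $H^1(\Gamma,\F)$.
\end{lemm}

\begin{proof}
It is enough to show that $\beta(W)\ne0$. Indeed, the value at $g$ of a cocycle representing $\beta(W)$ is then outside the image of $g-1$, and we choose $\tau$ to vanish on this image but not on this value.

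Let $\ep\colon W\to\F$ be the augmentation. Let $t\colon W\to\F$ be the coefficient of $(g-1)^h$ in the basis formed by the powers of $g-1$. Since $g^h-1=(g-1)^h$, we have $t\circ g^{jh}=t+j\ep$. Let $u\colon W\to\F$ be the coefficient of the identity element in the quotient $\F[\Gamma/\langle g^h\rangle]$ of $W$. Then $u\circ g^h=u$ and $\sum_{i=0}^{h-1}u\circ g^i=\ep$.

Consider the linear form $f=-u\ot t^{\ot(\ell-1)}$ on $W\ot S^{\ell-1}W$. The sum $\sum_{j\in\F}j^a$ is $0$ for $0\le a<\ell-1$, and is $-1$ for $a=\ell-1$. Hence
\[
\sum_{j=0}^{\ell-1}f\circ g^{jh}=u\ot\ep^{\ot(\ell-1)},\qquad\text{and so}\qquad\sum_{c\in\Gamma}f\circ c=\ep^{\ot\ell}.
\]
If $\beta(W)=0$, then $\Fr$ lifts to an equivariant map $\sigma\colon W\to W\ot S^{\ell-1}W$. Such a map satisfies $\ep^{\ot\ell}\circ\sigma=\ep$, so
\[
\ep=f\circ\sigma\circ\sum_{c\in\Gamma}c .
\]
But $\sum_c c=(g-1)^{\ell h-1}$ acts by zero on $W$. This is a contradiction.
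\end{proof}

The next lemma is the key step for odd $\ell$. It decomposes the Frobenius class of a tensor product into classes of degree $1$.

\begin{lemm}\label{lem:tensor}
Let $\ell$ be odd and $d=\ell-1$. Let $W_1,\dots,W_d$ be modules, and $W=W_1\ot\dots\ot W_d$. There is a map of modules $\omega\colon\La^\ell W\to Z(W_1)\ot\dots\ot Z(W_d)$ such that
\[
\omega_*\alpha(W)=\pm\,\beta(W_1)\cup\dots\cup\beta(W_d).
\]
\end{lemm}

\begin{proof}
Let $\Sigma_\ell$ be the symmetric group, $P=\F^\ell$ its permutation representation, and $I$ the kernel of the sum map $P\to\F$. The trivial representation has two resolutions of length $d$:
\[
Q=\bigl[\La^\ell P\to\dots\to\La^2P\to P\bigr],\qquad D=[I\to P]^{\ot d},
\]
where the differential of $Q$ is contraction with the sum map. The representation $\La^iP$ is induced from the character $\mathrm{sgn}\boxtimes1$ of $\Sigma_i\times\Sigma_{\ell-i}$. For $0<i<\ell$ this subgroup has order prime to $\ell$, so $\La^iP$ is projective. Hence there is an equivariant map of resolutions $Q\to D$. It is obtained by projectivity in degrees less than $d$, and by restriction to kernels in degree $d$.

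For a representation $X$ of $\Sigma_\ell$ and a vector space $V$, put $X[V]=(X\ot V^{\ot\ell})_{\Sigma_\ell}$. Since $\ell$ is odd, $(\La^iP)[V]=\La^iV\ot S^{\ell-i}V$, and $Q[V]$ is the resolution of $S^\ell V$ given by \eqref{eq:Koszul}. The map $I[V]\to P[V]=V\ot S^{\ell-1}V$ takes values in $Z(V)$. Passing from coinvariants under the diagonal $\Sigma_\ell$ to coinvariants under $(\Sigma_\ell)^d$ gives natural maps
\[
(X_1\ot\dots\ot X_d)[W]\to X_1[W_1]\ot\dots\ot X_d[W_d].
\]
We thus obtain a $G$-equivariant map of complexes
\[
Q[W]\to D[W]\to\bigotimes_{j=1}^d\bigl[Z(W_j)\to W_j\ot S^{\ell-1}W_j\bigr].
\]
Its source and target are resolutions of $S^\ell W$ and of $\bigotimes_jS^\ell W_j$, and it covers the natural map $q\colon S^\ell W\to\bigotimes_jS^\ell W_j$. Let $\omega$ be its component of degree $d$. We have $q\circ\Fr=\Fr\ot\dots\ot\Fr$, since both maps are linear and agree on pure tensors. Pulling back the two extension classes to $W$ gives the result.
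\end{proof}

By a \emph{lattice} we mean a free $\Z$-module of finite rank on which $G_k$ acts through a finite quotient.

\begin{prop}\label{prop:lattice}
Suppose that one of the following holds.
\begin{enumerate}
\item $\ell=2$, and $k$ has a cyclic extension of degree $4$.
\item $\ell$ is odd, and there are $\chi_1,\dots,\chi_{\ell-1}\in H^1(k,\F)$ with $\chi_1\cup\dots\cup\chi_{\ell-1}\ne0$.
\end{enumerate}
Then there is a lattice $T$ with $\alpha(T/\ell)\ne0$. It has rank $3$ in the first case and rank $(\ell-1)^{\ell-1}$ in the second.
\end{prop}

\begin{proof}
In the first case, let $\Gamma=\langle g\rangle$ be the Galois group of the extension, and let $T=\Z[\Gamma]/(1+g+g^2+g^3)$. Then $T/2=\F[\Gamma]/(g-1)^3$. We apply Lemma~\ref{lem:cyclic} with $h=2$, and use that inflation is injective on $H^1$.

In the second case, let $\zeta$ be a primitive $\ell$-th root of unity in $\mathbb{C}$. Let $T_j=\Z[\zeta]$, on which $c\in G_k$ acts by multiplication by $\zeta^{\chi_j(c)}$, and let $T=T_1\ot\dots\ot T_{\ell-1}$. The module $T_j/\ell$ is the pullback along $\chi_j$ of the module of Lemma~\ref{lem:cyclic} with $h=1$ and $\nu=\ell-1$. After rescaling $\tau$, we therefore have $\tau_*\beta(T_j/\ell)=\chi_j$. By Lemma~\ref{lem:tensor},
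\[
(\tau\ot\dots\ot\tau)_*\,\omega_*\,\alpha(T/\ell)=\pm\,\chi_1\cup\dots\cup\chi_{\ell-1}\ne0.\qedhere
\]
\end{proof}

\section{Powers of the Poincar\'e class}\label{sec:Poincare}

In this section, we show that the Frobenius class of $A[\ell]$ obstructs divided powers. We then realise the modules of Proposition~\ref{prop:lattice} in abelian varieties.

\begin{theo}\label{thm:Poincare}
Let $A$ be an abelian variety over $k$ with $\alpha(A[\ell])\ne0$, and let $\Pc$ be the Poincar\'e bundle on $\hat A\times A$. Then
\[
c_1(\Pc)^\ell\ne0\quad\text{in }H^{2\ell}(\hat A\times A,\mu_\ell^{\ot\ell}).
\]
\end{theo}

\begin{proof}
Put $x=c_1(\Pc)$ and $W=H^1(\hat A_s,\mu_\ell)=A[\ell]$, so that $H^\ell(\hat A_s,\mu_\ell^{\ot\ell})=\La^\ell W$. We use the multiplicative Leray spectral sequences
\begin{equation}\label{eq:Leray}
E_2^{a,j}=H^a\bigl(A,H^j(\hat A_s,\mu_\ell^{\ot i})\bigr)\Longrightarrow H^{a+j}(\hat A\times A,\mu_\ell^{\ot i}).
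\end{equation}
Since $\Pc$ is trivial on $\hat A\times\{0\}$, the class $x$ has filtration at least $1$, and its image $b\in E_2^{1,1}=H^1(A,W)$ restricts to zero at the origin of $A$. The restriction of $b$ to $A_s$ is the K\"unneth component of $x$ in
\[
H^1(A_s,\F)\ot W=\Hom(A[\ell],W).
\]
It is an isomorphism, since up to sign it is given by the Weil pairing \cite[\S 20]{Mumford}. The class $x^\ell$ has filtration at least $\ell$, and it is represented by $\pm\,b^{\wedge\ell}\in E_2^{\ell,\ell}$. We must show that this element is non-zero and is not a boundary.

\emph{The element $b^{\wedge\ell}$ is non-zero.} By Proposition~\ref{prop:cup}, it equals $\pm\,\alpha(W)\cup b$. In the Hochschild--Serre spectral sequence of $A$ with coefficients in $\La^\ell W$, this class has filtration at least $\ell-1$. It is represented by the product of $\alpha(W)$ and $b|_{A_s}$ in
\[
H^{\ell-1}\bigl(k,H^1(A_s,\F)\ot\La^\ell W\bigr)=H^{\ell-1}\bigl(k,\Hom(A[\ell],\La^\ell W)\bigr).
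\]
This product is $\pm\,\alpha(W)$ composed with the isomorphism $b|_{A_s}$, so it is non-zero. A differential $d_r$ arriving in column $\ell-1$ has $r\le\ell-1$, and vanishes by Lemma~\ref{lem:Lieberman}. Hence $b^{\wedge\ell}\ne0$.

\emph{The element $b^{\wedge\ell}$ is not a boundary in \eqref{eq:Leray}.} By Lemma~\ref{lem:Lieberman}, $E_\ell=E_2$, and the only differential to consider is
\[
d_\ell\colon E_\ell^{0,2\ell-1}\to E_\ell^{\ell,\ell}.
\]
The projection $\hat A\times A\to\hat A$ maps the Hochschild--Serre spectral sequence of $\hat A$ to \eqref{eq:Leray}. The former also has $E_\ell=E_2$, and the map is an isomorphism on column $0$, because $A$ is geometrically connected. So the image of $d_\ell$ consists of classes pulled back from $H^\ell(k,\La^\ell W)$. Such a class is zero as soon as its restriction to the origin of $A$ is zero. Since $b^{\wedge\ell}$ is non-zero and restricts to zero at the origin, it is not of this form.
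\end{proof}

\begin{coro}\label{cor:theta}
Suppose that $\alpha(A[\ell])\ne0$, and let $L$ be a line bundle on $A$ defining a principal polarisation. Then $c_1(L)^\ell\ne0$ in $H^{2\ell}(A,\mu_\ell^{\ot\ell})$.
\end{coro}

\begin{proof}
The polarisation identifies $\Pc$ with $\sigma^*L\ot p_1^*L^{-1}\ot p_2^*L^{-1}$, where $\sigma,p_1,p_2\colon A\times A\to A$ are the sum and the projections. The $\ell$-th power is additive on classes of even degree modulo $\ell$. Thus $c_1(L)^\ell=0$ would imply $c_1(\Pc)^\ell=0$.
\end{proof}

\begin{lemm}\label{lem:elliptic}
There is an elliptic curve $E$ over $k$ such that $[k(E[\ell]):k]$ is prime to $\ell$.
\end{lemm}

\begin{proof}
Take $y^2=x^3-x$ if the characteristic is not $2$, and $y^2+y=x^3$ otherwise. If $\ell=2$, we are in the first case and $E[2]$ is rational.

Let $\ell$ be odd. Over a separable extension $k'$ of degree at most $2$, the curve has an automorphism $\iota$ with $\iota^2=-1$. It is given by $(x,y)\mapsto(-x,\sqrt{-1}\,y)$ in the first case, and by $(x,y)\mapsto(x+1,y+x+\rho)$ with $\rho^2+\rho+1=0$ in the second. Its characteristic polynomial on $E[\ell]$ is $X^2+1$, which is separable. The group $G_{k'}$ acts on $E[\ell]$ through the centraliser $\F[\iota]^\times$ of $\iota$, whose order is prime to $\ell$.
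\end{proof}

\begin{prop}\label{prop:realise}
Suppose that a finite separable extension $K$ of $k$ satisfies one of the hypotheses of Proposition~\ref{prop:lattice}. Then there is an abelian variety $A$ over $k$ with $\alpha(A[\ell])\ne0$. If $K=k$, we can take $A$ of dimension $3$ when $\ell=2$, and of dimension $(\ell-1)^{\ell-1}$ when $\ell$ is odd.
\end{prop}

\begin{proof}
Choose $T$ and $E$ over $K$ as in Proposition~\ref{prop:lattice} and Lemma~\ref{lem:elliptic}. Let $B=T\ot E$ be the corresponding twist of a power of $E$ \cite{MRS}. Its dimension is the rank of $T$, and $B[\ell]=T\ot E[\ell]$. Restriction to $K'=K(E[\ell])$ is injective on $\ell$-torsion cohomology, so $\alpha(T/\ell)$ remains non-zero over $K'$. Over $K'$ we have $B[\ell]\cong(T/\ell)^2$. By Remark~\ref{rem:summand}, $\alpha(B[\ell])\ne0$.

Let $A$ be the Weil restriction of $B$ from $K$ to $k$. Then $A[\ell]$ is induced from $B[\ell]$, so its restriction to $G_K$ contains $B[\ell]$ as a direct summand. Using Remark~\ref{rem:summand} again, we get $\alpha(A[\ell])\ne0$.
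\end{proof}

\section{Cohomological dimension}\label{sec:cd}

We can now characterise the fields over which divided powers exist. The remaining input is the norm residue theorem of M.~Rost and V.~Voevodsky \cite{Voevodsky}. We use it in the following form: if a field $K$ of characteristic different from $\ell$ contains $\mu_\ell$, then the algebra $H^*(K,\F)$ is generated in degree $1$.

\begin{theo}\label{thm:main}
Let $k$ be a field and $\ell$ a prime invertible in $k$. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cd_\ell(k)\le\ell-2$.
\item For every abelian variety $A$ over $k$, the ring $\HH^*(A)$ has divided powers.
\item For every abelian variety $A$ over $k$, all $i,n\ge1$ and all $x\in\RR^i(A)$, one has $x^n\in n!\,\RR^{ni}(A)$.
\end{enumerate}
They imply the following condition.
\begin{enumerate}[label=\textup{(\alph*)},start=4]
\item For every line bundle $L$ on an abelian variety $A$ over $k$, one has $c_1(L)^\ell=0$ in $H^{2\ell}(A,\mu_\ell^{\ot\ell})$.
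\end{enumerate}
Conversely, \textup{(d)} implies \textup{(a)}, except possibly when $\ell=2$ and the Sylow $2$-subgroups of $G_k$ have order $2$.
\end{theo}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are Theorem~\ref{thm:ladic} and Proposition~\ref{prop:divisible}. The implication (c)$\Rightarrow$(d) follows from \ref{E1} and \ref{E2}.

Suppose that (a) fails. Let $S$ be a Sylow $\ell$-subgroup of $G_k$. It has cohomological dimension at least $\ell-1$, so $H^{\ell-1}(S,\F)\ne0$ \cite[I, \S\S 3.3 and 4.1]{Serre}. We distinguish three cases.

\emph{Case 1: $\ell$ is odd.} The fixed field of $S$ contains $\mu_\ell$. By the norm residue theorem, there are $\chi_1,\dots,\chi_{\ell-1}\in H^1(S,\F)$ with non-zero cup product. These characters extend to an open subgroup $G_K$ containing $S$, and their cup product is non-zero there. By Proposition~\ref{prop:realise} and Theorem~\ref{thm:Poincare}, condition (d) fails.

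\emph{Case 2: $\ell=2$ and $S$ has more than two elements.} The group $S\cap G_{k(\sqrt{-1})}$ is non-trivial, and it is torsion-free by the Artin--Schreier theorem. So $G_k$ contains a copy of $\Z_2$, and some finite Galois extension of $k$ has an automorphism of order $4$ over $k$. The fixed field $K$ of this automorphism has a cyclic extension of degree $4$. As in Case~1, condition (d) fails.

\emph{Case 3: $\ell=2$ and $S$ has order $2$.} We show that (c) fails for $A=0$. The fixed field of $S$ is real closed, so the class $w\in H^1(k,\F)$ of $-1$ is not nilpotent. Let $x\in\RR^2(\operatorname{Spec}k)$ be the image of $w^3$ under the Bockstein map $H^3(k,\mu_2^{\ot2})\to\RR^2(\operatorname{Spec}k)$. The Galois module $\mu_4^{\ot2}$ is trivial, so the reduction of $x$ modulo $2$ is $\mathrm{Sq}^1(w^3)=w^4$. Since $w^8\ne0$, the class $x^2$ is not divisible by $2$.
\end{proof}

\begin{coro}\label{cor:none}
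If $\cd_\ell(k)\ge\ell-1$, there is an abelian variety $A$ over $k$ for which $\RR^*(A)$ does not have divided powers.
\end{coro}

\begin{proof}
Divided powers on all the rings $\RR^*(A)$ would imply condition (c).
\end{proof}

\section{Example: Finite fields}\label{sec:finite}

In this section, we specialise to a finite field, which has cohomological dimension $1$ at every prime. The obstruction at $2$ already appears on Jacobians of genus $3$. Thus the divisibility of the top power of the theta divisor studied in \cite{Esnault} has no analogue for its square.

\begin{theo}\label{thm:finite}
Let $k$ be a finite field of characteristic $p$.
\begin{enumerate}
\item For every odd prime $\ell\ne p$ and every abelian variety $A$ over $k$, the ring $\RR^*(A)$ has divided powers.
\item Let $p$ be odd, let $f\in k[x]$ be irreducible of degree $8$, and let $J$ be the Jacobian of the curve $y^2=f(x)$. Let $L$ be any line bundle on $J$ defining the canonical polarisation. Then $c_1(L)^2\ne0$ in $H^4(J,\Z/2)$. In particular, $c_1(L)^2$ is divisible by $2$ neither in $\CH^2(J)$ nor in $\CH^2_{\et}(J)\ot\Z_{(2)}$.
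\end{enumerate}
\end{theo}

Line bundles $L$ as in (2) exist, since a curve over a finite field has a divisor of degree $1$.

\begin{proof}
The first statement is a case of Theorem~\ref{thm:Chow}. For the second, let $\Gamma=\langle g\rangle$ be the Galois group of $f$. It is cyclic of order $8$ and permutes the roots simply transitively. The module $J[2]$ consists of the sets of roots of even cardinality, taken modulo complements. Therefore
\[
J[2]\cong(g-1)\F_2[\Gamma]\big/(g-1)^7\F_2[\Gamma]\cong\F_2[\Gamma]/(g-1)^6 .
\]
Lemma~\ref{lem:cyclic}, with $h=4$ and $\nu=6$, shows that $\alpha(J[2])\ne0$. We conclude by Corollary~\ref{cor:theta}.
\end{proof}

\section{Example: Local and global fields}\label{sec:global}

For these fields, the boundary case $\cd_\ell(k)=\ell-2$ never occurs, so our results give a complete answer for the \'etale Chow ring away from the characteristic.

\begin{theo}\label{thm:global}
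Let $k$ be a global field or a non-archimedean local field, and let $\ell$ be a prime invertible in $k$. Then $\RR^*(A)$ has divided powers for every abelian variety $A$ over $k$ if and only if $\ell\ge5$. If $\ell\in\{2,3\}$, there is a line bundle $L$ on an abelian variety over $k$ such that $c_1(L)^\ell$ is non-zero in cohomology modulo $\ell$.
\end{theo}

\begin{proof}
One has $\cd_\ell(k)=2$, unless $\ell=2$ and $k$ is a number field with a real place, in which case $\cd_2(k)=\infty$ \cite[II, \S\S 4 and 5]{Serre}. For $\ell\ge5$, Theorem~\ref{thm:Chow} applies. For $\ell\le3$, we apply Corollary~\ref{cor:none} and Theorem~\ref{thm:main}. The exceptional case of that theorem does not arise, because $k$ has a $\Z_2$-extension.
\end{proof}

\begin{ex}
Let $k=\Q$ and $\ell=3$. Let $\chi_1$ and $\chi_2$ be cubic characters of conductors $7$ and $9$. Over $\Q_7$, which contains $\mu_3$, the character $\chi_1$ is ramified, while $\chi_2$ is unramified and non-trivial. Their cup product is therefore non-zero over $\Q_7$, hence over $\Q$. The proof of Proposition~\ref{prop:realise} gives a twist $A$ of the fourth power of the curve $y^2=x^3-x$ with $\alpha(A[3])\ne0$. By Theorem~\ref{thm:Poincare}, the cube of the Poincar\'e class on the abelian variety $\hat A\times A$, of dimension $8$, is not divisible by $3$ in $\CH^3(\hat A\times A)$, nor in $\CH^3_{\et}(\hat A\times A)$.
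\end{ex}

\end{document}
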